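\documentclass[11pt]{amsart}
\usepackage[margin=1.3in]{geometry}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Sph}{\mathcal{S}^{d-1}}
\newcommand{\Cand}{\mathcal{P}}
\newcommand{\dH}{\mathrm{d}_{\mathrm{H}}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\n}{\mathbf{n}}
\newcommand{\B}{\mathrm{B}}
\DeclareMathOperator{\diam}{diam}

\title[Convex sets from random normals]{A short proof of the reconstruction theorem\\ for convex sets from random normals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

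\begin{abstract}
Abdallah and M\'erigot showed that a convex body of unit surface area in
$\R^d$ can be recovered, up to translation and with Hausdorff error
$\eta$, from its outer normals at $O(\eta^{-d(d+3)/2})$ random boundary
points. We give a short proof of this theorem, with a slightly smaller
exponent. The reconstruction is selected from a finite list of
polytopes, and its analysis rests on the Brunn--Minkowski and Hoeffding
inequalities.
\end{abstract}

\maketitle

\section{Introduction}

Let $K$ be an unknown convex body in $\R^d$, $d\geq 2$, whose boundary
has area one. We draw $N$ points independently and uniformly on
$\partial K$, keep the outer unit normals $\n_1,\dots,\n_N$ at these
points, and forget the points. Following Abdallah and M\'erigot
\cite{AM}, we call these vectors \emph{random normal measurements}. How
many of them are needed to recover $K$ up to translation, with a
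prescribed accuracy? The purpose of this article is to obtain the answer
given in \cite{AM} by elementary means.

\subsection*{Related work}
The reconstruction of \cite{AM} solves Minkowski's problem for the
empirical measure of the normals. This measure is first modified so as
to have zero mean. It is then turned into a body by Alexandrov's
existence theorem, and the inradius and circumradius of that body are
bounded by a lemma of Cheng and Yau \cite{CY}. The stability theory of
Diskant \cite{Dis} and Hug--Schneider \cite{HS} controls the error in
terms of a dual distance between measures, which is finally estimated
with Bronshtein's entropy theorem \cite{Bro}. B\"or\"oczky, Machado and
Ramos \cite{BMR} recently improved the stability exponent from $1/d$ to
$1/(d-1)$. Inserted in the argument of \cite{AM}, their result gives
$O(\eta^{-(d-1)(d+3)/2})$ measurements. This bound is better than ours,
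but the other steps of that argument are still required.

The ideas that we combine have a long history. The variational principle
of Section~\ref{sec:mink} goes back to Minkowski \cite{Min}; it was used
for computation by Little \cite{Lit} and for stability in \cite{BMR}.
The slicing in Section~\ref{sec:stab} is that of Kneser and S\"uss
\cite{KS}, which Groemer \cite{Gro} made quantitative. Estimates like
Theorem~\ref{th:stab} are known from \cite{Dis,Gro}, and our aim there
is only a short derivation. Lemma~\ref{lem:approx} and its proof are due
in substance to Dudley \cite{Dud} and Bronshtein--Ivanov \cite{BI}.
Polytopes with few vertices have served as estimators in other
statistical models, for instance in \cite{Gun,Bru}.

\subsection*{Contributions}
We prove the following statement, in which $\dH$ is the Hausdorff
distance and the construction of $L_N$ does not depend on $K$.

\begin{theorem*}[Theorem~\ref{th:main}]
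Let $\alpha>\frac{d(d+3)}{2}-2$, and let $K$ be a convex body of unit
surface area. For every $\eta>0$ and $p\in(0,1)$, any number
\[ N\geq C(K,\alpha)\,\eta^{-\alpha}\log(2/p) \]
of random normal measurements suffices to construct a polytope $L_N$
with
\[ \Prob\Big(\min_{x\in\R^d}\dH(x+K,L_N)\leq\eta\Big)\geq 1-p. \]
\end{theorem*}

The choice $\alpha=\frac{d(d+3)}2=\frac{d(d-1)}2+2d$ gives the main
theorem of \cite{AM}. It is printed there with $\log(1/p)$, which is the
same up to a factor two when $p\leq 1/2$. The proof in \cite{AM} also
yields $\log(2/p)$, and we show in Section~\ref{sec:disc} that the form
$\log(1/p)$ cannot hold as $p\to1$.

Two observations shorten the proof. First, there is no need to solve
Minkowski's problem: we simply minimize $\sum_i h_L(\n_i)$, where $h_L$
is the support function, over a finite list of polytopes $L$ of volume
one. Existence, recentering of the measure, bounds on the radii and
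distances between measures then play no role. Second, a candidate at
distance $\rho$ from the truth is rejected by a sum of random variables
of size $O(\rho)$, rather than $O(1)$. This saves a factor $\eta^{-2}$
in the number of measurements. We spend part of the saving on replacing
the theorems of Diskant and Bronshtein by cruder estimates, which are
easy to prove in full.

\subsection*{Notation}
A convex body is a compact convex set with interior points. We write
$V(M)$ for its volume, $S(M)$ for its surface area and
$h_M(u)=\max_{x\in M}x\cdot u$ for its support function on the unit
sphere $\Sph$. Recall that $\dH(L,M)=\max|h_L-h_M|$ and that $S$ is
monotone under inclusion of convex bodies. Besides these facts and the
first variation formula \eqref{eq:var} below, we use two classical
inequalities.
\begin{itemize}
\item \emph{Brunn--Minkowski} \cite[\S7.1]{Sch}: for non-empty compact
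  convex sets $L,M\subseteq\R^n$, the $n$-dimensional volume satisfies
  $V(L+M)^{1/n}\geq V(L)^{1/n}+V(M)^{1/n}$.
\item \emph{Hoeffding} \cite{Hoe}: if $Z_1,\dots,Z_N$ are i.i.d., with
  $|Z_i|\leq b$ and $\E Z_i\geq e>0$, then
  $\Prob(\sum_i Z_i\leq0)\leq\exp(-Ne^2/(2b^2))$.
\end{itemize}

\section{Minkowski problem as a minimization problem}
\label{sec:mink}

The \emph{surface area measure} $\mu_A$ of a convex body $A$ is the
image of the area measure of $\partial A$ under the outer unit normal
map. Thus our measurements are i.i.d.\ with law $\mu_K$. For convex
bodies $A$ and $L$ one has \cite[\S5.1]{Sch}
\begin{equation}\label{eq:var}
\lim_{t\downarrow0}\frac{V(A+tL)-V(A)}{t}=\int_{\Sph}h_L\dd\mu_A .
\end{equation}
In particular $\int h_A\dd\mu_A=d\,V(A)$.

\begin{definition}
A convex body is \emph{normalized} if its volume is one and its centroid
is the origin. The \emph{deficit} of two normalized bodies $A$ and $L$
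is
\[ \Delta(A,L)=\int_{\Sph}(h_L-h_A)\dd\mu_A=\int_{\Sph}h_L\dd\mu_A-d. \]
\end{definition}

Minkowski's principle says that the deficit is positive unless $L=A$. In
other words, $A$ is the normalized body whose support function has the
smallest average against $\mu_A$. We shall imitate this characterization
with the empirical average.

Two changes of scale will be needed. For a convex body $M$ with centroid
$g_M$, let
\[ \widehat M=V(M)^{-1/d}(M-g_M),\qquad M^\sharp=S(M)^{-1/(d-1)}M. \]
The first body is normalized, and the second has unit surface area.

\begin{lemma}\label{lem:scale}
For each normalized body $A$ there are $\delta_0,C_0>0$ with the
following property. A compact convex set $M$ with
$\delta:=\dH(M,A)\leq\delta_0$ is a convex body, and
\[ \dH(\widehat M,A)\leq C_0\delta,\qquad
   \dH(M^\sharp,A^\sharp)\leq C_0\delta. \]
\end{lemma}

\begin{proof}
Let $r=\min h_A>0$ and $\delta_0=r/2$. Comparing support functions gives
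\[ (1-\delta/r)A\subseteq M\subseteq(1+\delta/r)A. \]
Hence $V(M)=1+O(\delta)$ and $S(M)=S(A)+O(\delta)$. The symmetric
difference of $M$ and $A$ lies in $2A$ and has volume $O(\delta)$, so
that $g_M=O(\delta)$. Both bounds follow.
\end{proof}

\section{Stability in Minkowski's principle}
\label{sec:stab}

The geometric part of the proof is a lower bound on the deficit. Its
constant does not depend on $L$, however large or flat this body may be.

\begin{theorem}\label{th:stab}
Let $A$ be a normalized body and let $k>d$ be a real number. There is
$c=c(A,k)>0$ such that every normalized body $L$ satisfies
\[ \Delta(A,L)\geq c\min(\rho^k,\rho),\qquad\text{where }\rho=\dH(A,L). \]
\end{theorem}

In \S\ref{sub:sections} we relate both the support function and the
deficit to the areas of parallel sections. The theorem then follows from
H\"older's inequality in \S\ref{sub:proofstab}.

\subsection{Parallel sections}\label{sub:sections}
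Fix a unit vector $u$. For a normalized body $M$ and $s\in(0,1)$, let
$z_M(s)$ be the level $z$ at which the cap $M\cap\{x\cdot u\geq z\}$ has
volume $s$. Let $a_M(s)$ be the $(d-1)$-volume of the section of $M$ at
this level. The area of a section is a positive continuous function of
the level on $(-h_M(-u),h_M(u))$. Therefore $z_M$ is of class $C^1$,
with $z_M'=-1/a_M$ and $z_M(0^+)=h_M(u)$.

\begin{lemma}\label{lem:support}
For every normalized body $M$,
\[ h_M(u)=\int_0^1\frac{1-s}{a_M(s)}\dd s
\qquad\text{and}\qquad
\frac{1-s}{a_M(s)}\leq\diam(M)\,s^{\frac1d-1}. \]
\end{lemma}

\begin{proof}
We have $z_M(s)=h_M(u)-\int_0^s 1/a_M$, and
$\int_0^1z_M=\int_M x\cdot u\dd x=0$. Integrating the first relation
over $s$ gives the identity.

By the Brunn--Minkowski inequality,
$f(z)=V(M\cap\{x\cdot u\geq z\})^{1/d}$ is concave on
$[-h_M(-u),h_M(u)]$. This interval has length at most $\diam(M)$, and
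$f=1$ at its left end. Comparing the slope of $f$ at $z_M(s)$ with that
of the chord from the left end, we get
\[ \frac1d\,s^{\frac1d-1}a_M(s)=-f'(z_M(s))
\geq\frac{1-s^{1/d}}{\diam(M)}\geq\frac{1-s}{d\,\diam(M)}. \qedhere \]
\end{proof}

\begin{lemma}\label{lem:deficit}
Let $A$ and $L$ be normalized bodies, and let
$D=1-\min(a_A/a_L,\,a_L/a_A)$. Then
\[ \int_0^1D(s)^2\dd s\leq2\Delta(A,L). \]
\end{lemma}

\begin{proof}
Put $q=a_A/a_L$ and let $t>0$. The section of $A+tL$ at the level
$z_A(s)+tz_L(s)$ contains the sum of the corresponding sections of $A$
and $tL$. By the Brunn--Minkowski inequality in dimension $d-1$, its
area is at least $a_A(1+tq^{-1/(d-1)})^{d-1}$. The derivative of this
level with respect to $s$ is $-(1+tq)/a_A$. Hence
\[ V(A+tL)\geq\int_0^1\big(1+tq^{-\frac1{d-1}}\big)^{d-1}(1+tq)\dd s
\geq1+t\int_0^1\big((d-1)q^{-\frac1{d-1}}+q\big)\dd s. \]
Since $(d-1)q^{-1/(d-1)}\geq d-1-\log q$, formula \eqref{eq:var} gives
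\[ \Delta(A,L)\geq\int_0^1(q-1-\log q)\dd s. \]
If $q\leq1$, the integrand is $-D-\log(1-D)\geq D^2/2$. If $q\geq1$, it
is at least $(\log q)^2/2$, and $\log q\geq1-1/q=D$.
\end{proof}

\subsection{Proof of Theorem~\ref{th:stab}}\label{sub:proofstab}
Choose $R$ such that $A$ lies in the ball $\B(0,R)$. Both bodies then
have diameter at most $2(R+\rho)$. Choose $u$ with
$|h_L(u)-h_A(u)|=\rho$. Since $|1/a_A-1/a_L|=D\max(1/a_A,1/a_L)$,
Lemma~\ref{lem:support} gives
\[ \rho\leq2(R+\rho)\int_0^1D(s)\,s^{\frac1d-1}\dd s. \]
As $k>d$, the function $s^{1/d-1}$ belongs to $L^{k/(k-1)}(0,1)$. As
$0\leq D\leq1$ and $k>2$, we have $D^k\leq D^2$. H\"older's inequality
and Lemma~\ref{lem:deficit} now yield
\[ \rho\leq C(d,k)\,(R+\rho)\,\Delta(A,L)^{1/k}, \]
which proves the theorem when $\rho\leq4dR$.

Suppose that $\rho>4dR$. Since $h_L\geq0$ and $0\leq h_A\leq R$, we must
have $h_L(u)\geq\rho$, so $L$ contains a segment $[0,x]$ with
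$\|x\|\geq\rho$. The projection of $A$ onto $x^\perp$ has area at least
$V(A)/\diam(A)\geq1/(2R)$. Therefore
$V(A+tL)\geq V(A+t[0,x])\geq1+t\rho/(2R)$, and \eqref{eq:var} gives
$\Delta(A,L)\geq\rho/(2R)-d\geq\rho/(4R)$. \qed

\section{Random sampling}
\label{sec:sampling}

We can now prove the main result.

\begin{theorem}\label{th:main}
Let $d\geq2$ and $\alpha>\frac{d(d+3)}2-2$. There is a rule that assigns
a convex polytope $L_N$ to any $p\in(0,1)$ and any list of $N$ unit
vectors, and that has the following property. For each convex body
$K\subseteq\R^d$ of unit surface area there is a constant $C(K,\alpha)$
such that, for all $\eta>0$ and $p\in(0,1)$, the rule applied to
\[ N\geq C(K,\alpha)\,\eta^{-\alpha}\log(2/p) \]
random normal measurements of $K$ satisfies
\[ \Prob\Big(\min_{x\in\R^d}\dH(x+K,L_N)\leq\eta\Big)\geq1-p. \]
\end{theorem}

Throughout this section $A=\widehat K$. Since $S(K)=1$, the body
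$A^\sharp$ is a translate of $K$, and the measurements have law
$\mu_A/S(A)$.

\subsection{A finite list of candidates}
For an integer $j\geq1$, let $m=2d(5j)^{d-1}$ and
$G=j^{-2}\Z^d\cap[-1,1]^d$. Our list $\Cand_j$ consists of the bodies
$\widehat P$, where $P$ has interior points and is the convex hull of at
most $m$ points of $G$. The list is not empty. It has at most
$(2j^2+1)^{dm}$ members, so that
\begin{equation}\label{eq:count}
\log\#\Cand_j\leq C(d)\,j^{d-1}\log(2j).
\end{equation}

\begin{lemma}\label{lem:approx}
There is $C_1=C_1(A)$ such that, for every $j$, some $P\in\Cand_j$
satisfies $\dH(P,A)\leq C_1j^{-2}$.
\end{lemma}

\begin{proof}
Fix $\lambda>0$ such that $M=\lambda A\subseteq[-1,1]^d$, and let $\pi$
be the nearest-point projection onto $M$. Let $Y$ be the set of points
of $j^{-1}\Z^d$ on the boundary $\Sigma$ of $[-2,2]^d$. It has at most
$2d(4j+1)^{d-1}\leq m$ elements.

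Given a unit vector $u$, take $x\in M$ with $x\cdot u=h_M(u)$. There are
$t\geq1$ with $y=x+tu\in\Sigma$, and $y'\in Y$ with
$\|y-y'\|\leq\sqrt d/j$. Put $v=x-\pi(y')$. Then
$tu=(y-y')+(y'-\pi(y'))-v$, and $(y'-\pi(y'))\cdot v\leq0$ because $M$
is convex. Hence
\[ 0\leq h_M(u)-u\cdot\pi(y')=u\cdot v\leq t\,u\cdot v
\leq\|y-y'\|\,\|v\|-\|v\|^2\leq\frac{d}{4j^2}. \]
So the convex hull of $\pi(Y)\subseteq M$ is within $d/(4j^2)$ of $M$.
Replace each point of $\pi(Y)$ by a nearest point of $G$. The convex
hull $P'$ of the new points satisfies $\dH(P',M)\leq d/j^2$. For large
$j$, Lemma~\ref{lem:scale} applied to $\lambda^{-1}P'$ shows that
$P=\widehat{P'}$ has the required property. The finitely many other
values of $j$ are covered by increasing $C_1$.
\end{proof}

\subsection{Convergence of the empirical minimizer}
Let $Q_j$ be the member of $\Cand_j$ that minimizes
\[ L\longmapsto\sum_{i=1}^Nh_L(\n_i), \]
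ties being broken according to a fixed ordering of the list.

\begin{proposition}\label{prop:select}
Let $k>d$. There are $C_2\geq1$ and $c_2>0$, depending only on $K$ and
$k$, such that whenever $C_2j^{-2/k}\leq\tau\leq1$,
\[ \Prob\big(\dH(Q_j,A)\geq\tau\big)
\leq\#\Cand_j\cdot\exp\big(-c_2N\tau^{2k-2}\big). \]
\end{proposition}

\begin{proof}
Consider $L\in\Cand_j$ with $\rho=\dH(L,A)\geq\tau$. By
Theorem~\ref{th:stab} there is $c_1=c_1(K,k)\in(0,1]$ such that
\[ \E\big[h_L(\n_i)-h_A(\n_i)\big]=\frac{\Delta(A,L)}{S(A)}
\geq c_1\min(\rho^k,\rho)\geq c_1\tau^{k-1}\rho. \]
Take $C_2\geq 1$ with $C_1C_2^{-k}\leq c_1/2$. The polytope $P$ of
Lemma~\ref{lem:approx} then satisfies
$\dH(P,A)\leq\frac12c_1\tau^k\leq\frac12c_1\tau^{k-1}\rho$. For the
variables $Z_i=h_L(\n_i)-h_P(\n_i)$, this gives
\[ |Z_i|\leq2\rho,\qquad \E Z_i\geq\tfrac12c_1\tau^{k-1}\rho. \]
The event $Q_j=L$ requires $\sum_iZ_i\leq0$. In Hoeffding's inequality
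the factors $\rho$ cancel, and this event has probability at most
$\exp(-c_1^2N\tau^{2k-2}/32)$. It remains to sum over $L$.
\end{proof}

\subsection{Proof of Theorem~\ref{th:main}}
By the assumption on $\alpha$, we can fix $k>d$ so close to $d$ that
\[ \beta:=\alpha-(2k-2)>\frac{k(d-1)}2. \]
The rule is
\[ \theta=\Big(\frac{\log(2/p)}{N}\Big)^{1/\alpha},\qquad
j=\lceil\theta^{-k/2}\rceil,\qquad L_N=Q_j^\sharp. \]
We claim that $\dH(L_N,A^\sharp)\leq C\theta$ with probability at least
$1-p$, where $C$ depends only on $K$ and $\alpha$. This implies the
theorem, because $N\geq C^\alpha\eta^{-\alpha}\log(2/p)$ means exactly
that $C\theta\leq\eta$.

By \eqref{eq:count},
$\log\#\Cand_j=O(\theta^{-k(d-1)/2}\log(1/\theta))=o(\theta^{-\beta})$
as $\theta\to0$. So there is $\theta_0=\theta_0(K,\alpha)>0$ such that,
for $\theta\leq\theta_0$,
\begin{equation}\label{eq:small}
C_2\theta\leq\min(1,\delta_0),\qquad c_2\theta^{-\beta}\geq2,\qquad
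\log\#\Cand_j\leq\tfrac12c_2\theta^{-\beta}\log2 .
\end{equation}
In this range we apply Proposition~\ref{prop:select} with
$\tau=C_2\theta$. Since $N\tau^{2k-2}\geq\theta^{-\beta}\log(2/p)$,
\[ \Prob\big(\dH(Q_j,A)\geq C_2\theta\big)
\leq\exp\big(-\tfrac12c_2\theta^{-\beta}\log(2/p)\big)\leq p. \]
Outside this event, Lemma~\ref{lem:scale} gives
$\dH(L_N,A^\sharp)\leq C_0C_2\theta$.

If $\theta>\theta_0$, then $j\leq\lceil\theta_0^{-k/2}\rceil$, and $L_N$
belongs to a fixed finite set of polytopes. The error is then always at
most a constant $C'(K,\alpha)$, and $C'\leq(C'/\theta_0)\,\theta$. \qed

\section{Discussion}
\label{sec:disc}

The factor $\log(2/p)$ cannot be replaced by $\log(1/p)$ for all
$p\in(0,1)$, whatever function of $\eta$, $p$ and the measurements is
used as a reconstruction. Indeed, take $2d+1$ axis-parallel boxes of
unit surface area, no two of which are translates. Let $\eta$ be less
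than half of each of their mutual distances up to translation. With
$\log(1/p)$ in the statement, $N=1$ would be allowed for all these boxes
once $p$ is close enough to $1$. A single measurement takes only $2d$
values, so there are at most $2d$ outputs, and one of the boxes is
recovered with probability zero.

Our rule uses $p$ only to choose $j$, and this is avoidable when
$\eta\leq1$. Take $\theta=N^{-1/\alpha}$ instead, and apply
Proposition~\ref{prop:select} with $\tau=\eta\min(1,\delta_0,1/C_0)$. If
$C(K,\alpha)$ is large enough, the hypothesis on $N$ gives
$\theta\leq\theta_0$ and $C_2\theta\leq\tau$. By \eqref{eq:small}, the
probability of failure is then at most
$\exp(-\frac12c_2N\tau^{2k-2})$. This is at most $p$ for large
$C(K,\alpha)$, because $2k-2<\alpha$.

Finally, the theorem concerns the number of measurements and not the
running time. The list $\Cand_j$ is explicit but very long, so for
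actual computations the route through Minkowski's problem taken in
\cite{AM} remains preferable. We have not tried to optimize the
exponent. Any $\alpha>3$ is admissible in the plane and any $\alpha>7$
in space, where \cite{AM} has $5$ and $9$, and where its combination
with \cite{BMR} has $5/2$ and $6$.

\end{document}
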